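\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\A{\mathrm{A}} \newcommand\Sy{\mathrm{S}}
\newcommand\Aut{\mathrm{Aut}} \newcommand\Out{\mathrm{Out}}
\newcommand\Cen{\mathbf{C}} \newcommand\Nor{\mathbf{N}}
\newcommand\GL{\mathrm{GL}} \newcommand\PGL{\mathrm{PGL}} \newcommand\PSL{\mathrm{PSL}}
\newcommand\GU{\mathrm{GU}} \newcommand\GO{\mathrm{O}} \newcommand\Sp{\mathrm{Sp}}
\newcommand\calB{\mathcal{B}} \newcommand\calC{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}

\title[Recognizing factorizations]{Recognizing factorizations of permutation groups in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

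\begin{abstract}
We give a deterministic polynomial-time algorithm that decides whether a permutation group is the product of two given subgroups. If it is, the algorithm also computes their intersection and factorizes any given element. In particular, one can decide in polynomial time whether two permutation groups permute.
\end{abstract}

\maketitle

\section{Introduction}

A group $G$ is \emph{factorized} by subgroups $H$ and $K$ if $G=HK$, and two subgroups \emph{permute} if they factorize the group that they generate. The equation $G=HK$ says that $H$ is transitive on the cosets of $K$. This is how factorizations arise in the study of symmetric graphs, while in Galois theory they express linear disjointness. If $G$ is a subgroup of $\Sy_n$ given by generators, the number of cosets can be exponential in $n$, so transitivity cannot be checked efficiently by listing an orbit.

\begin{problem}\label{prob}
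Given $H,K\leqslant G\leqslant\Sy_n$, can one decide in polynomial time whether $G=HK$, and find $H\cap K$ when this holds?
\end{problem}

In 1980, Furst, Hopcroft and Luks~\cite{FHL} showed that the order of a permutation group can be computed in polynomial time. Thus $G=HK$ can be tested once $|H\cap K|$ is known. However, computing intersections is at least as hard as testing graph isomorphism, and so is testing membership in $HK$ (see~\cite{Luks93}). In 1982, Luks~\cite{Luks82} computed $H\cap K$ in polynomial time when one of the two groups has nonabelian composition factors of bounded order. The same can be done when one group normalizes the other, or is subnormal in their join~\cite{Luks93}. In 2016, Babai~\cite{Babai} computed arbitrary intersections in time $\exp((\log n)^{O(1)})$. To our knowledge this has remained the best bound for Problem~\ref{prob}. The problem is also the first case of the enumeration of double cosets, for which no satisfactory general method is known (see~\cite[Section~4.6.8]{HEO}).

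We answer Problem~\ref{prob} in the affirmative, with no restriction on the groups.

\begin{theorem}\label{thm}
There is a deterministic polynomial-time algorithm which, given $H,K\leqslant G\leqslant\Sy_n$, decides whether $G=HK$. If $G=HK$, then in polynomial time it also finds
\begin{itemize}
\item[(a)] generators of $H\cap K$;
\item[(b)] for any given $g\in G$, elements $h\in H$ and $k\in K$ with $g=hk$.
\end{itemize}
\end{theorem}

We make three remarks on Theorem~\ref{thm}.
\begin{itemize}
\item[(i)] By taking preimages, it also applies to quotients of permutation groups.
\item[(ii)] When $G\neq HK$, the algorithm detects this without computing $H\cap K$. The general intersection problem remains open.
\item[(iii)] The proof depends on the classification of finite simple groups. We have not tried to optimize the exponent in the running time.
\end{itemize}

\begin{corollary}\label{cor}
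The following can be done in polynomial time.
\begin{itemize}
\item[(a)] Given $H,K\leqslant\Sy_n$, decide whether $HK=KH$, and if so find $H\cap K$.
\item[(b)] Given $K_1,\dots,K_t\leqslant G\leqslant\Sy_n$, decide whether $G$ is transitive on the Cartesian product of the $t$ coset spaces. If so, find $K_1\cap\dots\cap K_t$, and find an element of $K_1g_1\cap\dots\cap K_tg_t$ for any given $g_1,\dots,g_t\in G$.
\end{itemize}
\end{corollary}

The main idea is taken from Li and Xia~\cite{LX}, who classified the factorizations of almost simple groups in which a factor has several nonsolvable composition factors. Following~\cite{LPS96}, they enlarge $H$ to an overgroup $A$, look up $G=AK$ in the tables of Liebeck, Praeger and Saxl~\cite{LPS90}, and continue inductively with $A=H(A\cap K)$. We use this descent as a recursion. It makes only polynomially many calls, because the product of the logarithms of the two indices is additive along it. The tables then show that, in an almost simple group, one factor lies in a subgroup whose index is polynomial in the minimal degree. (See~\cite{GLWX} for a related lower bound on the order of a factor.) The closest earlier results on the groups at which our recursion stops are those of Baumeister~\cite{Baumeister} and of Liebeck, Praeger and Saxl~\cite{LPS00} on factorizations of primitive groups. We prove directly what we need about these groups.

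Section~2 collects the tools, and Section~3 illustrates the cases that arise. The proof of Theorem~\ref{thm} is set up in Section~4 and finished in Sections~5 and~6.

\section{Preliminaries}

Groups are finite and act on the right, and $[G:K]$ is the set of right cosets of $K$ in $G$. Subgroups of $\Sy_n$ are input and output as generating sets, which we always reduce to size $O(n^2)$. A subgroup of a quotient is represented by its preimage.

\begin{lemma}\label{tools}
For $G\leqslant\Sy_n$, the following can be done in polynomial time.
\begin{itemize}
\item[(a)] Find $|G|$, and test membership and solvability. Find the pointwise stabilizer of a sequence of points, and an element mapping one given sequence to another if there is one. Find images and preimages under an action on a set of polynomial size.
\item[(b)] Find the orbit and the stabilizer of an object whose orbit has polynomial length, provided that images of objects can be computed and compared in polynomial time.
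\item[(c)] If $A,B\leqslant G$ and $A$ normalizes $B$, find $A\cap B$ and write a given element of $AB$ as $ab$ with $a\in A$ and $b\in B$.
\item[(d)] Find the core of a subgroup, a composition series, and a Sylow subgroup.
\item[(e)] In a quotient of $G$, find the centralizer of a normal subgroup, and a minimal normal subgroup inside a given nontrivial normal subgroup. If the latter is nonabelian, find its simple direct factors.
\item[(f)] Given a $p$-subgroup $P$, any subgroup $K$ and $g\in G$, find $P\cap Kg$.
\end{itemize}
\end{lemma}

For (a)--(c) see~\cite{FHL,Luks93,Seress}, for (d) and~(e) see~\cite{Kantor,KaLu,Luks87,Ronyai}, and for~(f) see~\cite[Section~4.2]{Luks82} and~\cite{Luks93}.

For a nonabelian simple group $T$, let $\mu(T)$ be the least index of a proper subgroup. Suppose that $T=A/B$ with $B\trianglelefteq A\leqslant\Sy_n$. Multiplying the terms of a point stabilizer chain of $A$ by $B$, we get a chain whose first proper term has index at most $n$. Hence $\mu(T)\leqslant n$, and we can compute a faithful action of $T$ of degree at most~$n$.

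The next lemma lists consequences of the classification. Part~(a) is the Schreier conjecture together with~\cite[Lemma~2.7]{AG}, part~(b) is read off from~\cite[Theorem~1]{Guralnick}, and part~(c) is due to Lucchini and Menegazzo~\cite{LM}.

\begin{lemma}\label{simple}
Let $T$ be a nonabelian simple group.
\begin{itemize}
\item[(a)] $\Out(T)$ is solvable and $|\Out(T)|<\mu(T)$.
\item[(b)] A subgroup of prime power index in $T$ has index at most $\mu(T)+1$.
\item[(c)] Every coset of $T$ in $\Aut(T)$ contains elements of two different orders.
\end{itemize}
\end{lemma}

The following form of the Frattini argument will be used several times.

\begin{lemma}\label{frattini}
Let $L=\langle g_1,\dots,g_t\rangle$ act on a set containing $x$, and let $N\trianglelefteq L$. If $u_1,\dots,u_t\in N$ and each $g_iu_i$ fixes $x$, then $L_x=\langle N_x,g_1u_1,\dots,g_tu_t\rangle$.
\end{lemma}

\begin{proof}
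The right-hand side is a subgroup $D$ of $L_x$ with $DN=L$. Thus $L_x=DN_x=D$.
\end{proof}

A \emph{triple} $(G,H,K)$ consists of a permutation group $G$ and two subgroups. To \emph{solve} it is either to report correctly that $G\neq HK$, or to find $H\cap K$ together with a procedure that writes any $g\in G$ as $hk$. By taking inverses we may interchange $H$ and $K$. The next lemma is the descent of~\cite[Lemmas~2.4 and~2.5]{LX}.

\begin{lemma}\label{split}
Let $H\leqslant A\leqslant G$ and $K\leqslant G$. Then $G=HK$ if and only if $G=AK$ and $A=H(A\cap K)$. Solutions of $(G,A,K)$ and $(A,H,A\cap K)$ give a solution of $(G,H,K)$, whose procedure calls each of the two procedures once.
\end{lemma}

\begin{proof}
The first claim follows from Dedekind's law. For the second, note that $H\cap K=H\cap(A\cap K)$, and write first $g=ak$ and then $a=hk'$ with $k'\in A\cap K$.
\end{proof}

Three kinds of triples can be solved directly.

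\begin{lemma}\label{easy}
A triple $(G,H,K)$ of degree $n$ can be solved in polynomial time in each of the following cases.
\begin{itemize}
\item[(a)] We are given $C\trianglelefteq G$ with $C\leqslant H$ and $G=CK$.
\item[(b)] The index $|G:K|$ is a power of a prime $p$.
\item[(c)] We are given a solvable $E\trianglelefteq G$ with $G=EK$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ be the point $K$ of $[G:K]$.

(a) Here $G=HK$. Lemma~\ref{tools}(c) gives $C\cap K$ and factorizes elements. Then Lemma~\ref{frattini}, with $L=H$ and $N=C$, gives $H\cap K$.

(b) A Sylow $p$-subgroup of a group is transitive on each orbit of $p$-power length~\cite[Theorem~3.4]{Wielandt}. Let $P$ be a Sylow $p$-subgroup of $H$. Then $G=HK$ if and only if $|P:P\cap K|=|G:K|$, which we test by Lemma~\ref{tools}(f). Suppose that this holds. The elements of a $p$-subgroup that map $Ka$ to $Kb$ form its intersection with $a^{-1}Kb$, so they too can be found. In particular, we can factorize any element of $G=PK$.

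To find $H_x=H\cap K$, take a composition series $1=N_0<\dots<N_t=H$. Each $N_j$ is subnormal in $H$. Hence its orbits on $[G:K]$ have $p$-power length, and $P\cap N_j$ is a Sylow subgroup of $N_j$. So $N_j$ and $P\cap N_j$ have the same orbits. We can therefore test whether two points lie in one $N_j$-orbit, and if so find an element of $N_j$ mapping one to the other.

Suppose that $(N_{j-1})_x$ is known. The number of $N_{j-1}$-orbits in $x^{N_j}$ is a power of $p$, and is the index of a subgroup of the simple group $N_j/N_{j-1}$. By Lemma~\ref{simple}(b) it is at most $n+1$. Thus Lemma~\ref{tools}(b) gives the stabilizer $L$ in $N_j$ of the orbit $x^{N_{j-1}}$. Applying Lemma~\ref{frattini} to $L$ and $N_{j-1}$, we obtain $L_x=(N_j)_x$. After $t$ steps we have $H_x$.

(c) Compute a series $E=E_0>\dots>E_t=1$ whose factors are chief factors of $G$, and put $K_i=KE_i$. Then $K_0=G$, $K_t=K$, and each $|K_{i-1}:K_i|$ is a prime power. Solve the triples $(K_{i-1},H\cap K_{i-1},K_i)$ in turn by~(b), and apply Lemma~\ref{split}.
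\end{proof}

\section{Examples}

If $L=YZ$, then $G=L\wr\Sy_\ell$ is factorized by $H=Y\wr\Sy_\ell$ and $K=Z\wr\Sy_\ell$. In each example below, both indices are exponential in $\ell$, both factors involve $\A_\ell$, and neither factor is subnormal. So the earlier polynomial-time methods mentioned in the Introduction do not apply. The examples are not used in the proof.

\begin{example}
Let $L=\mathrm{AGL}_3(2)$ and $Z=\GL_3(2)$, and let $Y=\PSL_2(7)$ be transitive on the $8$ points. Both $H$ and $K$ complement the normal subgroup $2^{3\ell}$, and Lemma~\ref{easy}(b) applies.
\end{example}

\begin{example}\label{exa}
Let $L=\mathrm{\Gamma Sp}_{4a}(4)$ with $a\geqslant2$, $Y=\mathrm{\Gamma O}^+_{4a}(4)$ and $Z=\mathrm{\Gamma O}^-_{4a}(4)$. By~\cite[3.2.4(e)]{LPS90} we have $L=YZ$, and $Y\cap Z$ lies in the socle $T$ of $L$. Thus $H\cap T^\ell$ has $2^\ell$ orbits on $[G:K]$. In particular, $G=HK$ cannot be checked inside the socle of $G$.
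\end{example}

\begin{example}
Let $T=\A_6$, and let $\alpha$ be an involutory automorphism interchanging the two classes of subgroups $\A_5$. Then $L=T\wr\Sy_2$ is factorized by $Y=\{(t,t^\alpha)\mid t\in T\}{:}\Sy_2$ and $Z=\A_5\wr\Sy_2$. Here $H$ meets the socle of $G$ in a product of diagonal subgroups.
\end{example}

\section{Strategy of proof}

Let $(G,H,K)$ be a triple of degree $n$ with $H,K<G$. We say that we \emph{treat} it if we either solve it or find a subgroup $A$ with $H<A<G$ or $K<A<G$. Our aim is to treat every such triple in polynomial time. Theorem~\ref{thm} will then follow from Lemma~\ref{split}.

Let $M=T_1\times\dots\times T_\ell$, where each $T_i$ is isomorphic to a nonabelian simple group $T$. A \emph{strip} with \emph{support} $I$ is a subgroup of $M$ that projects isomorphically onto $T_i$ for $i\in I$ and trivially for $i\notin I$. By Scott's lemma, a subdirect subgroup of $M$ is a direct product of strips whose supports partition $\{1,\dots,\ell\}$. For this, and for factorizations of $M$ itself by such subgroups, see~\cite{PS}.

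\begin{lemma}\label{strips}
Suppose that $M\trianglelefteq G$ and $G=HM=KM$. If $H\cap M$ and $K\cap M$ are subdirect in $M$ and all their strips have support of size at least $2$, then $G\neq HK$.
\end{lemma}

\begin{proof}
Form a bipartite multigraph whose vertices are the supports for $H\cap M$ on one side and those for $K\cap M$ on the other. Each $i\in\{1,\dots,\ell\}$ is an edge joining the two supports that contain it. Since $G=HM=KM$, the group $G$ acts on this multigraph. All valencies are at least $2$, so there is a cycle, possibly of length $2$.

Given $y\in M$, attach to each vertex the strip of $H\cap M$ or of $(K\cap M)^y$ with that support. The projections onto $T_i$ define an isomorphism between the strips at the two ends of the edge $i$. Composing these around a cycle $\gamma$ gives an automorphism of a strip. Its order $o(\gamma,y)$ does not depend on the starting vertex or the direction. Let $F_j(y)$ be the number of cycles $\gamma$ with $o(\gamma,y)=j$. If $G=HK$, then all the groups $(K\cap M)^y$ are conjugate under $H$, which normalizes $H\cap M$ and permutes the cycles. So each $F_j$ is then constant on $M$.

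Now choose $y=(y_1,\dots,y_\ell)$ uniformly at random. Identify the strips of $(K\cap M)^y$ with those of $K\cap M$ by conjugation. The isomorphism along the edge $i$ then differs from that for $y=1$ by the inner automorphism of $T_i$ induced by $y_i$. Hence $o(\gamma,y)$ depends only on the $y_i$ with $i\in\gamma$. Moreover, fix $i\in\gamma$ and all coordinates other than $y_i$. Then the automorphism around $\gamma$ is uniformly distributed on a coset of the inner automorphism group, and this coset does not depend on the fixed coordinates.

If $\gamma'$ is another cycle, then $\gamma$ has an edge outside $\gamma'$, and so $o(\gamma,y)$ and $o(\gamma',y)$ are independent. Thus the variance of $F_j$ is the sum of the variances of the indicators of the events $o(\gamma,y)=j$. By Lemma~\ref{simple}(c), this sum is positive for some $j$. Therefore $G\neq HK$.
\end{proof}

We now carry out four steps, stopping as soon as the triple has been treated. By Lemma~\ref{tools}, each takes polynomial time. The division into types in Step~3 is the one familiar from the O'Nan--Scott theorem.

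\underline{Step~1.} Let $C$ be the core of $H$ in $G$, and suppose that $C\nleqslant K$. If $CK<G$, return $CK$, and otherwise apply Lemma~\ref{easy}(a). Do the same with $H$ and $K$ interchanged. If we have not stopped, then $H$ and $K$ have the same core $C$. From now on we work in $G/C$ and write as if $C=1$. The letter $n$ still denotes the original degree.

\underline{Step~2.} Find a minimal normal subgroup $M$ of $G$. If $HM<G$ or $KM<G$, return that subgroup. Otherwise, if $M$ is abelian, then $|G:K|$ is a prime power and Lemma~\ref{easy}(b) applies. So let $M$ be nonabelian.

If $\Cen_G(M)\neq1$, apply the same tests to a minimal normal subgroup $M'$ of $G$ inside $\Cen_G(M)$. Suppose that we have still not stopped. Then $M'$ is nonabelian and $G=HM'=KM'$. The group $H\cap M$ is normalized by $HM'=G$ and so is trivial, and likewise $H\cap M'=1$. As $G=HM=HM'$, it follows that $H\cap(M\times M')$ is the graph of an isomorphism from $M$ to $M'$. The same holds for $K$. By Lemma~\ref{strips} applied to $M\times M'$, we may report that $G\neq HK$.

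We are left with $M=T_1\times\dots\times T_\ell$, $\Cen_G(M)=1$ and $G=HM=KM$. Both $H$ and $K$ are transitive on the $T_i$. Also $\ell\leqslant n$, since $2^\ell$ divides $n!$.

\underline{Step~3.} Identify $T=T_1$ with its group of inner automorphisms. For $Y\leqslant G$, let $\widehat Y\leqslant\Aut(T)$ be the group induced by $\Nor_Y(T_1)$. Then $\widehat G=\widehat HT=\widehat KT$. We can compute $\widehat Y\cap T$ as $\Nor_Y(T_1)\Cen_G(T_1)\cap T_1$.

Let $Y\in\{H,K\}$. The projection of $Y\cap M$ to $T$ lies in $\widehat Y\cap T$ and is normalized by $\widehat Y$. Suppose that $U$ is normalized by $\widehat Y$ and $\widehat Y\cap T\leqslant U<T$. Then the $Y$-conjugates of $U$ generate a direct product $U^*$ with one factor in each $T_i$, and $Y\cap M\leqslant U^*<M$. Hence
\begin{equation}\label{over}
Y\leqslant YU^*<G,\quad\text{and $Y<YU^*$ unless $Y\cap M=U^*$.}
\end{equation}
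If $T\nleqslant\widehat Y$, take $U=\widehat Y\cap T$, and return $YU^*$ if it is larger than $Y$. If $T\leqslant\widehat Y$, then the projection of $Y\cap M$ is $1$ or $T$. So if we have not stopped, each of $H$ and $K$ has one of the following types.
\begin{itemize}
\item[(i)] \emph{Product type}: $T\nleqslant\widehat Y$ and $Y\cap M=(\widehat Y\cap T)^*$. We call $|\widehat G:\widehat Y|=|T:\widehat Y\cap T|$ the \emph{local index} of $Y$.
\item[(ii)] \emph{Diagonal type}: $Y\cap M$ is a subdirect product of strips, whose supports have a common size $s\geqslant2$.
\item[(iii)] \emph{Twisted type}: $T\leqslant\widehat Y$ and $Y\cap M=1$.
\end{itemize}

\underline{Step~4.} If both factors have diagonal type, or one has twisted type, report that $G\neq HK$. This is correct by Lemma~\ref{strips} and the next lemma.

\begin{lemma}
If $H$ has twisted type, then $G\neq HK$.
\end{lemma}

\begin{proof}
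Let $B$ be the kernel of $H$ on $\{T_1,\dots,T_\ell\}$. Since $\Cen_G(M)=1$ and $B\cap M=1$, the group $B$ embeds in $\Out(T)^\ell$ and is solvable. Thus $\widehat B$ is a solvable normal subgroup of the almost simple group $\widehat H$, and so is trivial. Hence $B$ centralizes every $T_i$. It follows that $B=1$ and $|H|$ divides $\ell!$.

Suppose that $G=HK$. Then $|M:K\cap M|=|G:K|$ divides $\ell!$. The exponent of a prime $p$ in $\ell!$ is at most $(\ell-1)/(p-1)$. If $K$ has product or twisted type, then $|G:K|$ is an $\ell$th power greater than $1$, which is impossible. If $K$ has diagonal type, then $|G:K|=|T|^{\ell-\ell/s}$. An odd prime divisor of $|T|$ occurs here with exponent at least $\ell/2$, which is again impossible.
\end{proof}

After interchanging the factors if necessary, only the following situation remains.

\begin{hypothesis}\label{hyp}
Steps~1--4 have not treated $(G,H,K)$. The factor $K$ has product type, and $H$ has product or diagonal type.
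\end{hypothesis}

Under this hypothesis, $G$ acts on $[G:K]$ in product action, as we now describe. Put $\Delta=[G:\Nor_K(T_1)\Cen_G(T_1)]$. This set is a union of blocks $\Delta_1,\dots,\Delta_\ell$, which $G$ permutes as it permutes the $T_i$. The group $\Nor_G(T_1)$ acts on $\Delta_1$ as $\widehat G$ acts on $[\widehat G:\widehat K]$. In particular, $T_i$ is transitive on $\Delta_i$ and $\Cen_G(T_i)$ acts trivially on $\Delta_i$.

Let $X=\Delta_1\times\dots\times\Delta_\ell$, regarded as the set of transversals of the blocks. The $K$-orbit of the trivial coset is a transversal $x$. The group $M$ is transitive on $X$ with $M_x=K\cap M$, and so $G_x=K$. Thus $G=HK$ if and only if $H$ is transitive on $X$.

The \emph{cells} are the singletons in $\{1,\dots,\ell\}$ if $H$ has product type, and the supports of the strips of $H\cap M$ if $H$ has diagonal type. (In the latter case $H\cap M$ is minimal normal in $H$, so Lemma~\ref{tools}(e) finds the strips.) For a cell $J$, put $H_J=H\cap\prod_{i\in J}T_i$ and $X_J=\prod_{i\in J}\Delta_i$. Then $H\cap M$ is the direct product of the $H_J$, and $H$ is transitive on the cells. Let $I$ be the cell containing $1$, and let $N$ be its stabilizer in $H$.

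\begin{lemma}\label{local}
Assume Hypothesis~\ref{hyp} and $G=HK$.
\begin{itemize}
\item[(a)] $N$ is transitive on $X_I$, and it induces a solvable group of order at most $n$ on the set of $H_I$-orbits in $X_I$.
\item[(b)] If $H$ has product type, then $\widehat G=\widehat H\widehat K$.
\item[(c)] If $H$ has diagonal type, then $|\Delta_1|^2$ divides $|\Aut(T)|$. If moreover $T=\A_m$ with $m\geqslant7$, then $|\Delta_1|\leqslant m^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $O$ be an $N$-orbit on $X_I$. The transversals whose restriction to $I^h$ lies in $O^h$ for every $h\in H$ form a nonempty $H$-invariant subset of $X$. This subset is $X$, and so $O=X_I$.

If $H$ has product type, then $N$ acts on $X_I=\Delta_1$ through $\widehat H$, which gives~(b). As $H_I=\widehat H\cap T$, the group in~(a) is a section of $\Out(T)$, and Lemma~\ref{simple}(a) applies.

Now let $H$ have diagonal type, and put $D=\Cen_N(H_I)$. An element of $D$ that fixes some $i\in I$ centralizes $T_i$, and so acts trivially on $\Delta_i$. Hence each $D$-orbit on $\bigcup_{i\in I}\Delta_i$ meets each block at most once. Choosing one such orbit above each $D$-orbit on $I$, we obtain a point of $X_I$ fixed by $D$. Since $D$ is normal in the transitive group $N$, it acts trivially on $X_I$. Thus $N$ acts on $X_I$ through $N/D\leqslant\Aut(H_I)\cong\Aut(T)$. This proves~(a) as before, and shows that $|\Delta_1|^{|I|}$ divides $|\Aut(T)|$.

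Finally, let $T=\A_m$ with $m\geqslant7$. As $D$ is trivial on $X_I$, it is trivial on $I$ and on the blocks indexed by $I$. Since $N$ is transitive on $I$, we get $|I|=2$ and $N/D\cong\Sy_m$, with the odd permutations interchanging the two blocks. Take $\delta\in\Delta_1$ and a transposition $\tau$. The point $\{\delta,\delta^\tau\}$ of $X_I$ is fixed by the centralizer of $\tau$ in $(\A_m)_\delta$. This centralizer has index at most $2|\Delta_1|\binom m2$ in $\Sy_m$. Hence $|\Delta_1|^2=|X_I|\leqslant|\Delta_1|m^2$.
\end{proof}

Section~5 covers the case where every factor of product type has large local index, and Section~6 the case where one has polynomial local index.

\section{Large local indices}

For an alternating or classical simple group $T$, let $\calB(T)$ be the set of proper subgroups of $T$ of the following kinds.
\begin{itemize}
\item[(i)] If $T=\A_m$: the stabilizer of a set of at most $5$ points.
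\item[(ii)] If $T$ is classical: the stabilizer of a subspace, or of each of two subspaces, of the natural module, where each subspace has dimension or codimension at most $2$.
\item[(iii)] If $T$ is symplectic in characteristic $2$: also the stabilizer of a quadratic form that polarizes to the symplectic form.
\end{itemize}
Here $\Omega_{2a+1}(2^f)$ is regarded as a symplectic group. We say that $Y\leqslant\Aut(T)$ is \emph{covered} if it normalizes a member of $\calB(T)$ that contains $Y\cap T$.

\begin{lemma}\label{covered}
There is an absolute constant $d_0\geqslant7$ with the following property. Let $T$ be alternating of degree at least $d_0$ or classical of dimension at least $d_0$, and let $T\leqslant L\leqslant\Aut(T)$. Let $Y$ and $Z$ be proper subgroups of $L$ with $YT=ZT=L$.
\begin{itemize}
\item[(a)] If $L=YZ$, then $Y$ or $Z$ is covered.
\item[(b)] If $T$ is classical and $|L:Y|^2$ divides $|\Aut(T)|$, then $Y$ is covered.
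\end{itemize}
\end{lemma}

\begin{proof}
A maximal subgroup of $L$ containing $Y$ or $Z$ does not contain $T$. So we may assume that $Y$ and $Z$ are maximal, and it suffices to show that the intersection with $T$ lies in $\calB(T)$.

(a) For alternating groups of degree greater than $10$, one factor is the stabilizer of a set of at most $5$ points by~\cite[Theorem~D]{LPS90}. For classical groups of dimension greater than $25$, the factorization appears in Table~1 of~\cite[Theorem~A]{LPS90}. In every row of that table, one factor meets $T$ in the stabilizer of a $1$-space, a hyperplane, a complementary $1$-space and hyperplane, a nondegenerate $2$-space, or a quadratic form as in~(iii).

(b) Let the natural module have dimension $d$ over the field of order $q=p^f$, where $q$ is a square in the unitary case. Put $R=Y\cap T$. The assumption says that $|T|$ divides $|R|^2|\Out(T)|$. Since $|T|\geqslant q^{d^2/2-2d}$ and $|\Out(T)|\leqslant q^d$ for large $d$, we have
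\begin{equation}\label{big}
|R|>q^{d^2/5}.
\end{equation}

Let $e_1>e_2$ be the two largest integers below $d$, subject to being odd if $T$ is unitary and even if $T$ is symplectic or orthogonal. Then $e_1\geqslant d-2$, $e_2\geqslant d-4$ and $e_1-e_2\leqslant2$. By Zsigmondy's theorem there is a prime $r_i$ modulo which $p$ has order $fe_i$. Thus $q$ has order $e_i$ modulo $r_i$, and $r_i>fe_i$. The prime $r_i$ divides $|T|$ but not $|\Out(T)|$. So $r_1$ and $r_2$ both divide $|R|$. We use repeatedly that $r_i$ divides $q^j-1$ with $1\leqslant j\leqslant d$ only if $j=e_i$.

By Aschbacher's theorem, $Y$ lies in one of the classes $\calC_1,\dots,\calC_8,\mathcal S$ described in~\cite[Chapters~3 and~4]{KL}. In class $\mathcal S$, either $|Y|<q^{3d}$ or $Y$ has socle $\A_{d+1}$ or $\A_{d+2}$~\cite{Liebeck}. In class $\calC_6$ we have $|R|\leqslant d^{O(\log d)}$. For large $d$, both contradict~\eqref{big}.

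\underline{Classes $\calC_4$, $\calC_5$, $\calC_7$.} Here $R$ lies in $\PGL_a(q)\times\PGL_b(q)$ with $a,b\leqslant d/2$, or in $\PGL_d(q_0)$ for a proper subfield of order $q_0$, or in $\PGL_a(q)\wr\Sy_t$ with $d=a^t$ and $t\geqslant2$. None of these has order divisible by $r_1$.

\underline{Class $\calC_2$.} Here $R$ is a section of $\GL_{d/t}(q)\wr\Sy_t$ with $t\geqslant2$. Then $r_1\leqslant t$, so $t=d$ and $|R|\leqslant q^dd!$, contrary to~\eqref{big}.

\underline{Class $\calC_3$.} Here $R$ is a section of $\GL_{d/b}(q^b).b$ with $b$ prime, and $b\neq d$ by~\eqref{big}. Thus $b<r_i$, and $b$ divides both $e_1$ and $e_2$. So $b=2$, and $T$ is symplectic or orthogonal. If $R$ has type $\Sp_{d/2}(q^2)$ or $\GO_{d/2}(q^2)$, then both $e_i$ are divisible by $4$. If $R$ has type $\GU_{d/2}(q)$, then both are congruent to $2$ modulo $4$. Neither is possible, as $e_1-e_2=2$.

\underline{Class $\calC_8$.} If $T$ is linear, then $e_1$ and $e_2$ are consecutive. But a symplectic or orthogonal subgroup requires both to be even, and a unitary subgroup requires both to be odd. So $T$ is symplectic in characteristic $2$, and $R$ is as in~(iii).

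\underline{Class $\calC_1$.} Here $R$ is the stabilizer of a subspace of some dimension $a$, or of two subspaces of dimensions $a$ and $d-a$. Thus $r_1$ divides $|\GL_a(q)||\GL_{d-a}(q)|$. Hence $\max(a,d-a)\geqslant d-2$, and $R$ is as in~(ii).
\end{proof}

To compute $\calB(T)$ we use the following result of Kantor~\cite{Kantor}. There is an absolute constant $c_0$ such that a nonabelian simple group $T\leqslant\Sy_n$ with $|T|>n^{c_0}$ is alternating or classical, and its natural action can be constructed in polynomial time. This is the action on $m$ points if $T=\A_m$, and the projective action on the natural module, with coordinates, if $T$ is classical.

\begin{lemma}\label{constant}
There is an absolute constant $c\geqslant2$ with the following property. If $T\leqslant\Sy_n$ is nonabelian simple and $|T|>n^c$, then $T$ satisfies the hypothesis of Lemma~\ref{covered}, each member of $\calB(T)$ has index at most $n^c$, and $\calB(T)$ can be listed in polynomial time.
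\end{lemma}

\begin{proof}
By the known minimal degrees (see~\cite[Chapter~5]{KL}), a simple group that does not satisfy the hypothesis of Lemma~\ref{covered} has order at most $\mu(T)^{O(1)}$. Also, the natural module of a classical group has at most $\mu(T)^{O(1)}$ vectors. So the sets, subspaces and forms in (i)--(iii) number at most $n^{O(1)}$, which bounds the indices. Once the natural action is known, we list these objects and compute their stabilizers by Lemma~\ref{tools}(b).
\end{proof}

We fix this constant $c$ for the rest of the paper.

\begin{lemma}\label{large}
Assume Hypothesis~\ref{hyp}, and suppose that each factor of product type has local index greater than $n^c$. Then $(G,H,K)$ can be treated in polynomial time.
\end{lemma}

\begin{proof}
We have $|T|>n^c$, and we can compute a faithful action of $T$ of degree at most $n$. List $\calB(T)$ by Lemma~\ref{constant}. For each factor $Y$ of product type, look for $U\in\calB(T)$ that is normalized by $\widehat Y$ and contains $\widehat Y\cap T$. If there is one, then $|T:U|\leqslant n^c<|T:\widehat Y\cap T|$. So $Y<YU^*<G$ by~\eqref{over}, and we return $YU^*$.

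Otherwise we report that $G\neq HK$. To justify this, suppose that $G=HK$. If $H$ has product type, then $\widehat H$ or $\widehat K$ is covered, by Lemmas~\ref{local}(b) and~\ref{covered}(a). If $H$ has diagonal type and $T$ is classical, then $\widehat K$ is covered, by Lemmas~\ref{local}(c) and~\ref{covered}(b). In both cases we would have found $U$. If $H$ has diagonal type and $T=\A_m$, then Lemma~\ref{local}(c) shows that $K$ has local index at most $m^2\leqslant n^c$, a contradiction.
\end{proof}

\section{A polynomial local index}

When the local index of $K$ is polynomial, the orbits of $H\cap M$ on $X$ are easy to compute with. There may be exponentially many of them, as in Example~\ref{exa}. We deal with this by placing the action of $H$ on these orbits inside a group to which Lemma~\ref{easy}(c) applies.

\begin{lemma}\label{small}
Assume Hypothesis~\ref{hyp}, and suppose that $K$ has local index at most $n^c$. Then $(G,H,K)$ can be solved in polynomial time.
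\end{lemma}

\begin{proof}
As $|\Delta|\leqslant n^{c+1}$, we can compute the action of $G$ on $\Delta$. The group $H\cap M$ fixes each block setwise, so it acts on transversals as it does on sequences of points. By Lemma~\ref{tools}(a), we can therefore find stabilizers, orbit lengths and transporting elements for $H\cap M$ on $X$, and for each $H_J$ on $X_J$.

Consider the objects that consist of a cell $J$ and an $H_J$-orbit on $X_J$, the orbit being represented by one of its points. The group $H$ permutes these objects, and we can compare them. Enumerate the $H$-orbit $\Lambda$ of one object. Let $\Lambda_J$ be the set of members of $\Lambda$ with cell $J$, and let $O_J$ be the transitive group induced on $\Lambda_J$ by the stabilizer of $J$ in $H$. We report that $G\neq HK$ in any of the following events:
\begin{itemize}
\item[(i)] the enumeration produces more than $\ell n$ objects;
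\item[(ii)] the lengths of the orbits in $\Lambda_I$ do not add up to $|X_I|$;
\item[(iii)] $O_I$ is not solvable.
\end{itemize}
This is correct by Lemma~\ref{local}(a).

Suppose that none of these occurs. Since $H$ is transitive on the cells, each $\Lambda_J$ consists of all the $H_J$-orbits on $X_J$, and each $O_J$ is solvable. Thus the orbits of $H\cap M$ on $X$ correspond to the elements of $\overline X=\prod_J\Lambda_J$. Let $\overline x\in\overline X$ correspond to the orbit of $x$, and let $\overline H$ be the group induced by $H$ on $\Lambda$. Then $G=HK$ if and only if $\overline H$ is transitive on $\overline X$.

Put $E=\prod_JO_J\leqslant\mathrm{Sym}(\Lambda)$. This group is solvable, transitive on $\overline X$, and normalized by $\overline H$. Let $W=E\overline H$, a permutation group of degree at most $n^2$. Stabilizers and transporting elements for $E$ on $\overline X$ are found one cell at a time. So Lemma~\ref{frattini} gives $W_{\overline x}$. As $W=EW_{\overline x}$, we can solve the triple $(W,\overline H,W_{\overline x})$ by Lemma~\ref{easy}(c). This decides whether $\overline H$ is transitive on $\overline X$, and hence whether $G=HK$.

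Suppose that $G=HK$. The preimage $L$ of $\overline H\cap W_{\overline x}$ in $H$ is the stabilizer of the orbit $x^{H\cap M}$. Applying Lemma~\ref{frattini} to $L$ and $H\cap M$, we obtain $L_x=H\cap K$.

Finally, let $g\in G$ and put $z=x^{g^{-1}}$. Find the element $\overline z\in\overline X$ that corresponds to $z$, and then $e\in E$ mapping $\overline x$ to $\overline z$. Factorize $e$ in $W=W_{\overline x}\overline H$, and lift the second factor to $h_1\in H$. Then $x^{h_1}$ and $z$ lie in one orbit of $H\cap M$, so we can find $h_2\in H\cap M$ with $x^{h_1h_2}=z$. Now $h_1h_2g\in K$, and $g=(h_1h_2)^{-1}(h_1h_2g)$ is the required factorization.
\end{proof}

It remains to count the calls in the recursion.

\begin{proof}[Proof of Theorem~\ref{thm}]
There is nothing to do if $H=G$ or $K=G$. Otherwise, Steps~1--4 and Lemmas~\ref{large} and~\ref{small} treat $(G,H,K)$ in polynomial time. (If only $H$ has product type with local index at most $n^c$, we interchange the factors before applying Lemma~\ref{small}.) If this does not solve the triple, then by symmetry we may assume that it returns $A$ with $H<A<G$. We solve $(G,A,K)$ recursively. If $G\neq AK$, then $G\neq HK$ and we stop. Otherwise we now know $A\cap K$, and we solve $(A,H,A\cap K)$ recursively. By Lemma~\ref{split}, this solves $(G,H,K)$.

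Define $w(G,H,K)=\log_2|G:H|\cdot\log_2|G:K|$, which is at least $1$ when both subgroups are proper. The second recursive call is made only if $G=AK$, and then $|A:A\cap K|=|G:K|$. Hence
\[
w(G,H,K)=w(G,A,K)+w(A,H,A\cap K),
\]
and both terms on the right are at least $1$. If only the first call is made, then $w(G,A,K)\leqslant w(G,H,K)-1$. By induction, the number of triples treated is at most $2w(G,H,K)-1$, which is less than $2(\log_2n!)^2$. Each of them consists of subgroups of $\Sy_n$ with $O(n^2)$ generators, so the total time is polynomial.

If $G=HK$, the resulting procedure for factorizing an element calls the procedure of each directly solved triple once. So it too runs in polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For~(a), apply Theorem~\ref{thm} with $G=\langle H,K\rangle$. For~(b), put $D_0=G$ and $D_i=D_{i-1}\cap K_i$. Then $G$ is transitive on the product if and only if $G=K_iD_{i-1}$ for every $i$. Theorem~\ref{thm} tests these conditions in turn and finds the $D_i$. Suppose that they hold and that $g$ lies in $K_jg_j$ for all $j<i$. Write $g_ig^{-1}=kd$ with $k\in K_i$ and $d\in D_{i-1}$. Then $dg$ lies in $K_jg_j$ for all $j\leqslant i$.
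\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M. Aschbacher and R. M. Guralnick, On abelian quotients of primitive groups, \emph{Proc. Amer. Math. Soc.} 107 (1989), 89--95.

\bibitem{Babai} L. Babai, Graph isomorphism in quasipolynomial time, \emph{Proc. 48th ACM Symposium on Theory of Computing} (2016), 684--697; arXiv:1512.03547.

\bibitem{Baumeister} B. Baumeister, Factorizations of primitive permutation groups, \emph{J. Algebra} 194 (1997), 631--653.

\bibitem{FHL} M. Furst, J. Hopcroft and E. Luks, Polynomial-time algorithms for permutation groups, \emph{Proc. 21st IEEE Symposium on Foundations of Computer Science} (1980), 36--41.

\bibitem{Guralnick} R. M. Guralnick, Subgroups of prime power index in a simple group, \emph{J. Algebra} 81 (1983), 304--311.

\bibitem{GLWX} R. M. Guralnick, C. H. Li, L. Wang and B. Xia, Factorizations of almost simple groups with applications, arXiv:2402.18373.

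\bibitem{HEO} D. F. Holt, B. Eick and E. A. O'Brien, \emph{Handbook of Computational Group Theory}, Chapman \& Hall/CRC, 2005.

\bibitem{Kantor} W. M. Kantor, Sylow's theorem in polynomial time, \emph{J. Comput. System Sci.} 30 (1985), 359--394.

\bibitem{KaLu} W. M. Kantor and E. M. Luks, Computing in quotient groups, \emph{Proc. 22nd ACM Symposium on Theory of Computing} (1990), 524--534.

\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{LX} C. H. Li and B. Xia, Factorizations of almost simple groups with a factor having many nonsolvable composition factors, arXiv preprint, November 2017.

\bibitem{Liebeck} M. W. Liebeck, On the orders of maximal subgroups of the finite classical groups, \emph{Proc. London Math. Soc.} (3) 50 (1985), 426--446.

\bibitem{LPS90} M. W. Liebeck, C. E. Praeger and J. Saxl, The maximal factorizations of the finite simple groups and their automorphism groups, \emph{Mem. Amer. Math. Soc.} 86 (1990), no.~432.

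\bibitem{LPS96} M. W. Liebeck, C. E. Praeger and J. Saxl, On factorizations of almost simple groups, \emph{J. Algebra} 185 (1996), 409--419.

\bibitem{LPS00} M. W. Liebeck, C. E. Praeger and J. Saxl, Transitive subgroups of primitive permutation groups, \emph{J. Algebra} 234 (2000), 291--361.

\bibitem{LM} A. Lucchini and F. Menegazzo, Generators for finite groups with a unique minimal normal subgroup, \emph{Rend. Sem. Mat. Univ. Padova} 98 (1997), 173--191.

\bibitem{Luks82} E. M. Luks, Isomorphism of graphs of bounded valence can be tested in polynomial time, \emph{J. Comput. System Sci.} 25 (1982), 42--65.

\bibitem{Luks87} E. M. Luks, Computing the composition factors of a permutation group in polynomial time, \emph{Combinatorica} 7 (1987), 87--99.

\bibitem{Luks93} E. M. Luks, Permutation groups and polynomial-time computation, in \emph{Groups and Computation}, DIMACS Series 11, Amer. Math. Soc., 1993, 139--175.

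\bibitem{PS} C. E. Praeger and C. Schneider, \emph{Permutation Groups and Cartesian Decompositions}, Cambridge University Press, 2018.

\bibitem{Ronyai} L. R\'onyai, Computing the structure of finite algebras, \emph{J. Symbolic Comput.} 9 (1990), 355--373.

\bibitem{Seress} \'A. Seress, \emph{Permutation Group Algorithms}, Cambridge University Press, 2003.

\bibitem{Wielandt} H. Wielandt, \emph{Finite Permutation Groups}, Academic Press, 1964.

\end{thebibliography}

\end{document}
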